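\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\scalar}[1]{\langle #1 \rangle}

\begin{document}

\title{An Equilibrium Position for Convex Bodies and the\\ Volume Ratio Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
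\maketitle

\begin{abstract}
A well-known question asks whether the volume ratio of any two convex bodies in $\R^n$ is $O(\sqrt n)$. The best known bound, $O(\sqrt{n\log n})$, is what a typical random operator gives for the cross-polytope and the cube. We pass this barrier and prove the bound $O(\sqrt n\,(\log n)^{1/3}(\log\log n)^{1/6})$ for all pairs of convex bodies. The order $\sqrt n$ itself is not reached. The main step is a new position, obtained from a fixed-point theorem, in which a symmetric convex body lies close to a polytope with $n^{1+o(1)}$ vertices of controlled length. This allows us to locate good operators in a set of exponentially small Gaussian measure.
\end{abstract}

\section{Introduction}

Let $K,L\subset\R^n$ be convex bodies, that is, compact convex sets with non-empty interior. Their volume ratio is
\[
\vr(L,K):=\inf\Big\{\Big(\frac{\vol L}{\vol T(K)}\Big)^{1/n}\; ;\; T \text{ is affine and invertible, } T(K)\subset L\Big\}.
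\]
When $K$ is the Euclidean ball $B_2^n$, K.~Ball \cite{Ball} determined the worst case. It is of order $\sqrt n$, and this order is attained already by the cube. Moreover, for \emph{every} $L$ there is a $K$ with $\vr(L,K)\ge c\sqrt n$ \cite{GMP1}. Here and below $c,C,C_1,\ldots$ are positive universal constants, and unnumbered ones may vary between occurrences.

For arbitrary pairs, A.~Giannopoulos and M.~Hartzoulaki \cite{GH} proved in 2002 that $\vr(L,K)\le C\sqrt n\log n$. They put $K$ and the polar body $L^\circ$ in positions of small mean width, and applied Chevet's inequality to a random operator. The optimal mean width estimate was found recently, through the works of Bizeul--Klartag \cite{BK}, Letwin \cite{Letwin}, Bizeul \cite{Bizeul} and Paouris--Pathak \cite{PP}. With this input, D.~Galicer, M.~Merzbacher and D.~Pinasco \cite{GMP2} obtained
\begin{equation}\label{eq:old}
\vr(L,K)\le C\sqrt{n\log n}.
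\end{equation}
Whether the right-hand side can be replaced by $C\sqrt n$ is Problem 39 in the survey of Lassak and Szarek \cite{LS}.

Random operators as used in these works cannot go further. A typical $n\times n$ Gaussian matrix has $|\det|^{1/n}$ of order $\sqrt n$ and largest entry of order $\sqrt{\log n}$. For the cross-polytope and the cube it therefore yields \eqref{eq:old} and nothing better.

\subsection{The volume ratio}

Our main result shows that \eqref{eq:old} is nevertheless not sharp. For $n\ge3$, set
\[
\Lambda_n:=(\log n)^{1/3}(\log\log n)^{1/6}.
\]

\begin{theorem}\label{thm:main1}
For all $n\ge 3$ and all convex bodies $K,L\subset\R^n$,
\[
\vr(L,K)\le C\sqrt n\,\Lambda_n .
\]
\end{theorem}

This falls short of a full answer: we do not know whether $\Lambda_n$ can be removed. The same proof shows that the operators taking $K$ into $L$ form a large set. This set is the unit ball of an injective tensor product.

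\begin{theorem}\label{thm:main2}
For all $n\ge3$ and all origin-symmetric convex bodies $K,L\subset\R^n$,
\[
\vol\{T\in\R^{n\times n}\; ;\; T(K)\subset L\}^{1/n^2}\ge\frac{c}{n\Lambda_n}\Big(\frac{\vol L}{\vol K}\Big)^{1/n}.
\]
\end{theorem}

When $K$ is the cross-polytope, the left-hand side equals $(\vol L)^{1/n}$. Hence the estimate is optimal up to the factor $\Lambda_n$.

\subsection{Approximation by a polytope with few vertices}

For the cross-polytope and the cube there is an easy remedy. Only $n^2$ constraints are involved, and one may condition the Gaussian matrix on all of them. This use of Gaussian correlation goes back to Gluskin \cite{Gluskin}. A general body has no such short list of constraints, and our second ingredient supplies an approximate one.

A \emph{position} of a body is an invertible linear image of it. The term \emph{regular} below refers to two Gaussian estimates, listed in Definition \ref{def:regular}.

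\begin{theorem}\label{thm:approx}
Let $n$ be larger than a universal constant, let $q:=\lceil 10\log\log n\rceil$, and let $1\le R\le(\log n)^{1/4}$. Every origin-symmetric convex body in $\R^n$ has a regular position $U\subset B_2^n$ with $(\vol U)^{1/n}\ge c/n$ and the following property. There are sets $\D_p\subset RB_2^n$ of cardinality at most $ne^{3p}$, indexed by the integers $q\le p\le R^2$, such that
\begin{equation}\label{eq:approx}
U\subset P+\frac{\tau}{R}B_2^n,\qquad P:=\tau\conv\Big(\{0\}\cup\bigcup_p\pm\frac1p\D_p\Big),\qquad\tau:=C_2\sqrt q .
\end{equation}
\end{theorem}

The form of $P$ recalls Talagrand's description of sets of bounded Gaussian width as convex hulls of short sequences \cite{TalBook}. Applied to $U$, that description gives $n^{C}$ vectors of length bounded by a constant, followed by shorter ones. It is essential for us that \eqref{eq:approx} uses only $ne^{3p}$ vectors at level $p$.

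\subsection{Relation to earlier positions}

The way the position is found comes from the work of E.~Milman and Y.~Yifrach \cite{MY}. They needed a position of $K$ for which the complex interpolant of $K$ and $B_2^n$ is in $\ell$-position. The interpolant does not transform linearly with $K$, so they produced the position by a fixed-point theorem.

We face a difficulty of the same kind. The vertices of $P$ are sampled from an extremal measure attached to the pair $(U,RB_2^n)$, and a second moment estimate requires this measure to have small covariance. Moving $U$ so as to reduce the covariance changes the measure. In Proposition \ref{prop:fixed} we therefore choose the position and the measure together, as a fixed point. The starting position is that of Paouris and Pathak \cite{PP}, whose estimate we use as a black box.

\medskip

Section \ref{sec:prelim} collects Gaussian tools and introduces regular bodies. The new position is constructed in Section \ref{sec:fixed}. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, and Theorems \ref{thm:main1} and \ref{thm:main2} in Section \ref{sec:main}.

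\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\gamma_N$ for the standard Gaussian measure on $\R^N$, and $G$ for a standard Gaussian vector. The matrix $\Gamma\in\R^{n\times n}$ has independent standard Gaussian entries. Singular values are ordered as $s_1\ge\dots\ge s_n$. For a bounded set $U$, let
\[
h_U(x):=\sup_{u\in U}\scalar{x,u},\qquad U^\circ:=\{h_U\le1\},\qquad \ell^*(U):=\E\, h_U(G).
\]
``Symmetric'' means origin-symmetric. By John's theorem, Theorems \ref{thm:main1} and \ref{thm:main2} hold in any bounded range of dimensions after adjusting the constants. We therefore assume throughout that $n$ is sufficiently large.

\subsection{Gaussian tools}

Let $\K,\K'\subset\R^N$ be closed, convex and symmetric, of positive measure. We use the following facts; see \cite{AGM} for those given without a reference.
\begin{itemize}
\item[(G1)] For every $x$, we have $e^{-|x|^2/2}\gamma_N(\K)\le\gamma_N(\K+x)\le\gamma_N(\K)$. The upper bound is Anderson's inequality.
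\item[(G2)] Royen's correlation inequality \cite{Royen}: $\gamma_N(\K\cap\K')\ge\gamma_N(\K)\gamma_N(\K')$.
\item[(G3)] $\E\dist(G,\K)^2\le2\log(1/\gamma_N(\K))$. This is Talagrand's transport inequality \cite{TalT2} applied to $\gamma_N$ conditioned on $\K$.
\item[(G4)] Sudakov--Fernique: $\ell^*(f(U))\le\ell^*(U)$ whenever $f$ is $1$-Lipschitz.
\item[(G5)] Chevet: if $U,V\subset\delta B_2^n$ are symmetric, then
\[
\E\sup_{u\in U,\,v\in V}\scalar{\Gamma u,v}\le C\delta\,(\ell^*(U)+\ell^*(V)).
\]
\item[(G6)] Let $k=\lceil n/\log n\rceil$. With probability at least $1/2$,
\[
s_1(\Gamma)\le3\sqrt n,\qquad s_{n-k}(\Gamma)\ge\frac{\sqrt n}{3\log n},\qquad|\det\Gamma|\ge(c\sqrt n)^n .
\]
\end{itemize}
The first two bounds in (G6) follow from \cite[Theorem II.13]{DS}, applied to $\Gamma$ and to its first $n-k$ columns. For the third, $|\det\Gamma|$ is distributed as a product of independent variables $\chi_1,\ldots,\chi_n$. Thus $\E|\det\Gamma|^{-1/2}\le C^n(n!)^{-1/4}$, and Markov's inequality applies.

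\subsection{Regular bodies}

The main theorem of Paouris and Pathak \cite{PP} reads as follows, after rescaling and passing from spherical to Gaussian averages.

\begin{theorem}[Paouris--Pathak]\label{thm:PP}
Every symmetric convex body in $\R^n$ has a position $U\subset B_2^n$ with $(\vol U)^{1/n}\ge c/n$ and
\[
\ell^*(U\cap\rho^{-1}B_2^n)\le C\sqrt{\log(en/\rho^2)}\qquad\text{for all }0<\rho\le\sqrt n .
\]
\end{theorem}

We need a version of this estimate which survives the application of a contraction.

\begin{definition}\label{def:regular}
A symmetric convex body $U\subset B_2^n$ is \emph{regular} if $\ell^*(U)\le C_1\sqrt{\log n}$ and
\begin{equation}\label{eq:regular}
\gamma_n\{h_U\le C_1\sqrt s\}\ge\exp(-ne^{-s})\qquad\text{for all }1\le s\le\tfrac12\log n .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:regular}
If $C_1$ is large enough, the body $U$ of Theorem \ref{thm:PP} is regular. If $U$ is regular and $A$ is invertible with $\|A\|_{op}\le1$, then $AU$ is regular.
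\end{lemma}

\begin{proof}
The bound on $\ell^*(U)$ is the case $\rho=1$. Set $K=U^\circ\supset B_2^n$. The polar of $U\cap r^{-1}B_2^n$ is contained in $K+rB_2^n$. By Markov's inequality,
\[
\gamma_n\Big(2C\sqrt{\log(en/r^2)}\,(K+rB_2^n)\Big)\ge\tfrac12 .
\]
Given $0<\rho\le\sqrt n$, take $r=c\rho^2/\sqrt n$ with $c$ small. This gives
\begin{equation}\label{eq:half}
\gamma_n\big(t(\rho)K+\rho B_2^n\big)\ge\tfrac12,\qquad t(\rho):=C\sqrt{\log(en/\rho^2)} .
\end{equation}

We remove the ball from \eqref{eq:half} by iterating the usual proof of the dual Sudakov inequality. If $\K$ is a symmetric convex body with $\gamma_n(\K)\ge1/2$, then $rB_2^n$ is covered by at most $2e^{r^2/2}$ translates of $2\K$. To see this, take a maximal family of disjoint translates of $\K$ centered in $rB_2^n$, and apply the lower bound in (G1).

Fix $1\le\rho\le\sqrt n$. Put $t_j=t(2^{-j-3}\rho)$ and $\K_j=t_jK+2^{-j-3}\rho B_2^n$. Apply the covering estimate to $\K_j$ with $r=2^{-j}\rho$, and rescale by $2^{-j}$. We find that $4^{-j}\rho B_2^n$ is covered by at most $2\exp(4^{-j}\rho^2/2)$ translates of
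\[
2^{1-j}t_jK+4^{-j-1}\rho B_2^n .
\]
Use this for $0\le j<J:=\lceil\log_4\rho\rceil$, and note that $4^{-J}\rho B_2^n\subset K$. Then $\rho B_2^n$ is covered by at most $2^Je^{\rho^2}\le e^{2\rho^2}$ translates of
\[
\Big(1+\sum_j2^{1-j}t_j\Big)K\subset Ct(\rho)K .
\]
By \eqref{eq:half} and the upper bound in (G1),
\[
\gamma_n\big((C+1)t(\rho)K\big)\ge\tfrac12e^{-2\rho^2}\ge e^{-4\rho^2}.
\]
The choice $\rho^2=ne^{-s}/4$ gives \eqref{eq:regular}.

For the second assertion, $h_{AU}(G)=h_U(A^*G)$. The vector $G$ has the law of $A^*G+G'$, where $G'$ is an independent centered Gaussian vector. Hence \eqref{eq:regular} passes to $AU$ by Anderson's inequality. The bound on $\ell^*$ passes to $AU$ by (G4).
\end{proof}

\section{The equilibrium position}\label{sec:fixed}

We first record a consequence of regularity. The computation is the standard second moment of a mixture of Gaussian shifts, familiar from hypothesis testing \cite{IS}.

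\begin{lemma}\label{lem:second}
Let $U$ be regular and $1\le s\le\frac12\log n$. Let $(X,Y)$ be a random pair taking finitely many values in $\R^n\times U$, and let $(X',Y')$ be an independent copy. Then
\[
\E\scalar{X,Y}\le C_1\sqrt s+\Big(2ne^{-s}\,\E\big[\scalar{Y,Y'}\sinh\scalar{X,X'}\big]\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\K=\{h_U\le C_1\sqrt s\}$, and let $\xi(g)$ be $g$ minus its nearest point in $\K$. The map $\xi$ is odd. By (G3) and \eqref{eq:regular}, $\int|\xi|^2d\gamma_n\le2ne^{-s}$. For every $y\in U$ and $g\in\R^n$,
\[
\scalar{g,y}\le C_1\sqrt s+\scalar{\xi(g),y}.
\]
Integrate this against the probability measure $e^{\scalar{g,x}-|x|^2/2}d\gamma_n(g)$, whose barycenter is $x$. Since $\xi$ is odd,
\[
\scalar{x,y}\le C_1\sqrt s+\int\scalar{\xi(g),y}\,e^{-|x|^2/2}\sinh\scalar{g,x}\,d\gamma_n(g).
\]
Averaging over $(x,y)=(X,Y)$ gives
\[
\E\scalar{X,Y}\le C_1\sqrt s+\int\scalar{\xi,Z}\,d\gamma_n,\qquad Z(g):=\E\big[Ye^{-|X|^2/2}\sinh\scalar{g,X}\big].
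\]
Finally,
\[
\int\sinh\scalar{g,x}\sinh\scalar{g,x'}\,d\gamma_n(g)=e^{(|x|^2+|x'|^2)/2}\sinh\scalar{x,x'},
\]
so $\int|Z|^2d\gamma_n=\E[\scalar{Y,Y'}\sinh\scalar{X,X'}]$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

From now on, $q$ and $R$ are as in Theorem \ref{thm:approx}, and
\[
\phi(t):=\max(e^{|t|}-e^{q+1},0).
\]
Considering $|t|\le q+1$ and $|t|>q+1$ separately, we see that
\begin{equation}\label{eq:sinh}
|\sinh t|\le e^{q+1}|t|+\phi(t)\qquad\text{for all }t\in\R .
\end{equation}

\begin{proposition}\label{prop:fixed}
Let $U$ be regular. There exist a positive-definite map $A$ with $\|A\|_{op}\le1$ and $\det A\ge3^{-n}$, and a finitely supported probability measure $\mu$ on $RB_2^n$, such that
\begin{equation}\label{eq:certificate}
h_{AU}(x)\le C_1\sqrt{2q}+2+n\int\phi(\scalar{x,z})\,d\mu(z)\qquad\text{for all }x\in RB_2^n .
\end{equation}
\end{proposition}

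\begin{proof}
Let $\Omega=RB_2^n\times U$. To a probability measure $\nu$ on $\Omega$ we attach the matrices
\[
\Sigma_\nu:=\int\big(R^{-2}x\otimes x+u\otimes u\big)\,d\nu(x,u),\qquad S_\nu:=(\Id+n\Sigma_\nu)^{-1/2}.
\]
Since $\tr\Sigma_\nu\le2$, the arithmetic-geometric mean inequality and the definition of $S_\nu$ give
\begin{equation}\label{eq:S}
\|S_\nu\|_{op}\le1,\qquad\det S_\nu^2\ge3^{-n},\qquad S_\nu\Sigma_\nu S_\nu\le\tfrac1n\Id .
\end{equation}
Define a function on $\Omega$ by
\[
F_\nu(x,u):=\scalar{S_\nu x,S_\nu u}-n\int\phi(\scalar{S_\nu x,S_\nu x'})\,d\nu(x',u').
\]
The functions $F_\nu$ are Lipschitz on $\Omega$, uniformly in $\nu$. So there is a finite set $\Omega_0\subset\Omega$ such that $\max_\Omega F_\nu\le\max_{\Omega_0}F_\nu+\frac12$ for every $\nu$.

Let $\Delta$ be the simplex of probability measures on $\Omega_0$. Send $\nu\in\Delta$ to the face of $\Delta$ consisting of the measures supported on the maximizers of $F_\nu$ over $\Omega_0$. This face is non-empty and convex. The correspondence has a closed graph, because $F_\nu$ depends continuously on $\nu$. By Kakutani's theorem \cite{Kakutani} it has a fixed point $\nu$, and for this $\nu$,
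\begin{equation}\label{eq:equilibrium}
\max_\Omega F_\nu\le\int F_\nu\,d\nu+\tfrac12 .
\end{equation}

It remains to bound the integral. Write $S=S_\nu$. Let $(X,Y)$ be distributed as $(Sx,Su)$ under $\nu$, and let $(X',Y')$ be an independent copy. Put $\Phi=\E\,\phi(\scalar{X,X'})$, so that
\[
\int F_\nu\,d\nu=\E\scalar{X,Y}-n\Phi .
\]
By \eqref{eq:S}, both $\E\,Y\otimes Y$ and $R^{-2}\E\,X\otimes X$ are at most $\frac1n\Id$. Hence
\[
\E\scalar{Y,Y'}^2=\tr(\E\,Y\otimes Y)^2\le\frac1n,\qquad\E\scalar{X,X'}^2\le\frac{R^4}{n}.
\]
Set $s=q+1+2\log R$, and note that $1\le s\le2q\le\frac12\log n$. Using \eqref{eq:sinh}, the bound $|\scalar{Y,Y'}|\le1$ and the Cauchy--Schwarz inequality, we get
\[
\E\big[\scalar{Y,Y'}\sinh\scalar{X,X'}\big]\le\frac{e^{q+1}R^2}{n}+\Phi=\frac{e^s}{n}+\Phi .
\]
The vector $Y$ takes values in $SU$, which is regular by Lemma \ref{lem:regular}. Lemma \ref{lem:second} therefore yields
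\[
\int F_\nu\,d\nu\le C_1\sqrt s+\sqrt{2(1+ne^{-s}\Phi)}-n\Phi\le C_1\sqrt{2q}+\sqrt2 ,
\]
where we used $\sqrt{2(1+a)}\le\sqrt2+a$ for $a\ge0$.

Let $A=S^2$, and let $\mu$ be the law of $Ax$ under $\nu$. Then
\[
\max_{u\in U}F_\nu(x,u)=h_{AU}(x)-n\int\phi(\scalar{x,z})\,d\mu(z),
\]
and \eqref{eq:certificate} follows from \eqref{eq:equilibrium}.
\end{proof}

\begin{remark}
The fixed point has two roles. The measure $\nu$ is a best response in the position $S_\nu$, and this turns an estimate on average into an estimate at every point. At the same time, $S_\nu$ makes the covariance of that very measure small, and this is what Lemma \ref{lem:second} needs.
\end{remark}

\section{Proof of the approximation theorem}\label{sec:approx}

We pass from $\mu$ to finite sets of controlled size by sampling. The next lemma is the $\eps$-net theorem \cite{HW} for half-spaces with a margin, as used in learning theory. Its proof combines double sampling with Novikoff's perceptron bound \cite{Novikoff}, and we include it for completeness.

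\begin{lemma}\label{lem:net}
Let $R\ge1$, $p>0$ and $0<\eps\le\frac12$, and let $\mu$ be a finitely supported probability measure on $RB_2^n$. There is a set $\D\subset RB_2^n$ of cardinality at most $CR^4\eps^{-1}\log(2R/\eps)$ such that, for all $x\in RB_2^n$,
\[
\max_{z\in\D}|\scalar{x,z}|\le p\quad\Longrightarrow\quad\mu\{z\; ;\;|\scalar{x,z}|\ge p+1\}<\eps .
\]
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_N,z_1',\ldots,z_N'$ be independent with law $\mu$, where $\eps N\ge8$. Let $E_1$ be the event that the conclusion fails for $\D=\{z_1,\ldots,z_N\}$. Let $E_2$ be the event that some $x\in RB_2^n$ satisfies $|\scalar{x,z_i}|\le p$ for all $i$, and $|\scalar{x,z_i'}|\ge p+1$ for at least $\eps N/2$ indices $i$. By Chebyshev's inequality, $\P(E_2)\ge\frac12\P(E_1)$.

Let $W$ be the set of all $2N$ sampled points. Let $\mathcal X$ consist of the sums of at most $4R^4$ terms of the form $\pm w/(2R^2)$ with $w\in W$. Thus $\mathcal X$ has at most $(4N+1)^{4R^4}$ elements. We claim that every $x\in RB_2^n$ admits $x'\in\mathcal X$ with $|\scalar{x-x',w}|<\frac12$ for all $w\in W$.

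Start with $x'=0$. If the inequality fails for some $w$, add $\pm w/(2R^2)$ to $x'$, with the sign of $\scalar{x-x',w}$. This lowers $|x-x'|^2$ by at least
\[
\frac1{2R^2}-\frac1{4R^2}=\frac1{4R^2}.
\]
So the process stops after at most $4R^4$ steps, and the claim follows.

On $E_2$, some $x'\in\mathcal X$ therefore has $|\scalar{x',z_i}|<p+\frac12$ for all $i$, and $|\scalar{x',z_i'}|>p+\frac12$ for at least $\eps N/2$ indices. Swap $z_i$ with $z_i'$ with probability $1/2$, independently for each $i$. This changes neither the law of the sample nor the set $\mathcal X$. For a fixed $x'$, the above pattern has probability at most $2^{-\eps N/2}$ over the swaps. Consequently
\[
\P(E_1)\le2(4N+1)^{4R^4}2^{-\eps N/2}.
\]
This is less than $1$ for $N=\lfloor CR^4\eps^{-1}\log(2R/\eps)\rfloor$ with $C$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $U_0$ be the position from Theorem \ref{thm:PP}, and let $A,\mu$ be given by Proposition \ref{prop:fixed} for $U_0$. By Lemma \ref{lem:regular}, $U:=AU_0$ is regular. Also $(\vol U)^{1/n}\ge\frac13(\vol U_0)^{1/n}\ge c/n$.

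For each integer $q\le p\le R^2$, let $\D_p$ be given by Lemma \ref{lem:net} with $\eps=\eps_p:=e^{-2p}/n$. Since $R^4\le\log n$ and $e^p\ge(\log n)^{10}$, its cardinality is at most
\[
Cne^{2p}(\log n)^2\le ne^{3p}.
\]

Suppose that $|x|\le R$, and that $|\scalar{x,z}|\le p$ for all $p$ and all $z\in\D_p$. For $|t|\le R^2$ we have
\[
\phi(t)\le\sum_{q\le p\le R^2}e^{p+2}\,\mathbf 1_{\{|t|\ge p+1\}} .
\]
Therefore
\[
n\int\phi(\scalar{x,z})\,d\mu(z)\le n\sum_pe^{p+2}\eps_p\le e^2\sum_{p\ge q}e^{-p}\le1 .
\]
By \eqref{eq:certificate}, $h_U(x)\le C_1\sqrt{2q}+3\le\tau$ for a suitable $C_2$. The set of all such $x$ is the polar of
\[
\conv\Big(R^{-1}B_2^n\cup\bigcup_p\pm\frac1p\D_p\Big).
\]
Hence $U$ is contained in $\tau$ times this convex hull, which implies \eqref{eq:approx}.
\end{proof}

\section{Operators between two bodies}\label{sec:main}

We now fix
\[
R:=q^{1/3}(\log n)^{1/6},
\]
which lies in $[1,(\log n)^{1/4}]$ for large $n$.

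\begin{proposition}\label{prop:measure}
Let $U$ and $V$ be two bodies in the position given by Theorem \ref{thm:approx}. Then the closed convex set
\[
\mathcal C:=\big\{T\in\R^{n\times n}\; ;\;\scalar{Tu,v}\le C_3\Lambda_n\text{ for all }u\in U,\ v\in V\big\}
\]
satisfies $\gamma_{n^2}(\mathcal C)\ge\exp(-n^2/\log^{10}n)$.
\end{proposition}

\begin{proof}
Let $P,\D_p$ be the polytope and the sets attached to $U$, and let $P',\D'_p$ be those attached to $V$. For $u\in U$, let $u_1$ be the nearest point of $P$, and put $u_2=u-u_1$. Define $v_1\in P'$ and $v_2=v-v_1$ in the same way. Then
\begin{equation}\label{eq:four}
\scalar{Tu,v}=\scalar{Tu_1,v}+\scalar{Tu,v_1}-\scalar{Tu_1,v_1}+\scalar{Tu_2,v_2}.
\end{equation}
We control each term by symmetric convex conditions on $T$. Call $-\log\gamma_{n^2}$ of the set defined by a condition its \emph{cost}.

\smallskip\noindent\textbf{The first two terms.}
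For every $p$ and every $z\in\D_p$, require
\[
h_V(Tz)\le C_1R\sqrt{5p}.
\]
The vector $\Gamma z$ has the law of $|z|G$, where $|z|\le R$. Moreover $5p\le5R^2\le\frac12\log n$. By \eqref{eq:regular} for $V$, this condition costs at most $ne^{-5p}$. The total cost is at most
\[
\sum_{p\ge q}ne^{3p}\cdot ne^{-5p}\le2n^2e^{-2q}.
\]
When all these conditions hold, convexity gives
\[
\scalar{Tu_1,v}\le\tau\max_{p\ge q}\frac{C_1R\sqrt{5p}}{p}\le CR .
\]
Likewise, we require $h_U(T^*z')\le C_1R\sqrt{5p}$ for every $p$ and $z'\in\D_p'$. The same bound on the cost applies, and these conditions give $\scalar{Tu,v_1}\le CR$.

\smallskip\noindent\textbf{The third term.}
For all $p,p'$ and all $z\in\D_p$, $z'\in\D'_{p'}$, require
\[
|\scalar{Tz,z'}|\le R^2\sqrt{10(p+p')}.
\]
The variable $\scalar{\Gamma z,z'}$ is a centered Gaussian with variance at most $R^4$. So the condition fails with probability at most $2e^{-5(p+p')}$, and it costs at most $4e^{-5(p+p')}$. The total cost is at most
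\[
4n^2\Big(\sum_{p\ge q}e^{-2p}\Big)^2\le n^2e^{-2q}.
\]
When all these conditions hold,
\[
|\scalar{Tu_1,v_1}|\le\tau^2R^2\max_{p,p'\ge q}\frac{\sqrt{10(p+p')}}{pp'}\le\frac{CR^2}{\sqrt q}.
\]

\smallskip\noindent\textbf{The fourth term.}
The identity minus the nearest point map of a closed convex set is $1$-Lipschitz. It is also odd when the set is symmetric. By \eqref{eq:approx} and (G4), the sets $\{u_2\,;\,u\in U\}$ and $\{v_2\,;\,v\in V\}$ are symmetric, lie in $(\tau/R)B_2^n$, and have $\ell^*$ at most $C_1\sqrt{\log n}$. By (G5) and Markov's inequality, the symmetric convex condition
\[
\sup_{u\in U,\,v\in V}|\scalar{Tu_2,v_2}|\le\frac{C\sqrt{q\log n}}{R}
\]
costs at most $\log2$.

\smallskip
By (G2), imposing all of the conditions together costs at most
\[
5n^2e^{-2q}+\log2\le n^2/\log^{10}n .
\]
For every $T$ satisfying them, \eqref{eq:four} and the choice of $R$ give
\[
\scalar{Tu,v}\le C\Big(R+\frac{R^2}{\sqrt q}+\frac{\sqrt{q\log n}}{R}\Big)\le Cq^{1/6}(\log n)^{1/3}\le C_3\Lambda_n .\qedhere
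\]
\end{proof}

In the two proofs below, $U$ and $V$ are the positions of the symmetric bodies $K$ and $L^\circ$ given by Theorem \ref{thm:approx}. Thus $V^\circ$ is a position of $L$. The Blaschke--Santal\'o inequality gives $(\vol V\vol V^\circ)^{1/n}\le C/n$, and hence
\begin{equation}\label{eq:volumes}
\Big(\frac{\vol V^\circ}{\vol U}\Big)^{1/n}\le\frac{C}{n\,(\vol U\vol V)^{1/n}}\le Cn .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Both sides of the claimed inequality change by the same factor when $K$ or $L$ is replaced by one of its positions. So we may take $K=U$ and $L=V^\circ$. Then
\[
\{T\; ;\;T(K)\subset L\}=(C_3\Lambda_n)^{-1}\mathcal C .
\]
By Proposition \ref{prop:measure}, $\vol\mathcal C\ge(2\pi)^{n^2/2}\gamma_{n^2}(\mathcal C)\ge1$. Combining this with \eqref{eq:volumes} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
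Translate $K$ and $L$ so that their barycenters are at the origin. Then $K\subset K-K$ and $L\cap-L\subset L$. We have $\vol(K-K)\le4^n\vol K$ by Rogers--Shephard \cite{RS}, and $\vol(L\cap-L)\ge2^{-n}\vol L$ by Milman--Pajor \cite{MP}. Hence
\[
\vr(L,K)\le8\vr(L\cap-L,K-K),
\]
and we may assume that both bodies are symmetric.

We need a matrix of large determinant. By (G3), Proposition \ref{prop:measure} and Markov's inequality, with probability at least $3/4$ there is $T\in\mathcal C$ with
\[
\|T-\Gamma\|_{HS}^2\le8n^2/\log^{10}n .
\]
Fix a realization of $\Gamma$ for which this and (G6) both hold, and fix such a $T$. By Mirsky's inequality,
\[
\sum_i\big(s_i(T)-s_i(\Gamma)\big)^2\le\|T-\Gamma\|^2_{HS}.
\]
So $|s_i(T)-s_i(\Gamma)|>\sqrt n/(6\log n)$ for at most $288\,n/\log^8n$ indices. Together with (G6), this shows that $s_i(T)\ge s_i(\Gamma)/2$ for all but at most $2n/\log n$ indices $i$.

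Write the polar decomposition $T=O|T|$ with $O$ orthogonal, and set $\tilde T=T+O$. Then $s_i(\tilde T)=s_i(T)+1$. For each exceptional index we use $s_i(\tilde T)\ge1\ge s_i(\Gamma)/(3\sqrt n)$. This gives
\[
|\det\tilde T|\ge2^{-n}(3\sqrt n)^{-2n/\log n}|\det\Gamma|\ge(c\sqrt n)^n .
\]
Since $U,V\subset B_2^n$, we also have $\tilde T(U)\subset(C_3\Lambda_n+1)V^\circ$. By \eqref{eq:volumes},
\[
\vr(L,K)=\vr(V^\circ,U)\le\frac{C_3\Lambda_n+1}{|\det\tilde T|^{1/n}}\Big(\frac{\vol V^\circ}{\vol U}\Big)^{1/n}\le C\sqrt n\,\Lambda_n .\qedhere
\]
\end{proof}

\subsection{Comparison with the Chevet argument}

The argument of \cite{GH,GMP2} corresponds to taking $P=P'=\{0\}$. Only the fourth term of \eqref{eq:four} is then present. Its size is the product of a radius, which may be of order $1$, and a Gaussian width, which may be of order $\sqrt{\log n}$. Theorem \ref{thm:approx} lowers the radius to $\tau/R$. The constraints which this introduces are few enough to be imposed by conditioning.

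The remaining loss comes from the length $R$ of the vectors in $\D_p$, which enters the third term twice. We do not know whether Theorem \ref{thm:approx} holds with substantially shorter vectors. This appears to be the natural next question on the way to the bound $C\sqrt n$.

\end{document}
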